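\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\Fid}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}

\title{Sharp Buffer Laws for Quantum Control via Pauli Blocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trapped fermions can be shielded from a rapid change of their trap by a buffer of additional fermions. The buffer size needed for this has so far been found numerically, case by case. Here we derive it for a large number $N_p$ of protected particles in a one-dimensional anharmonic trap. It is set by the classical displacement of the Fermi contour. When this displacement spans many levels, the fidelity jumps from zero to one at an explicit buffer size. When it spans a few, the fidelity is an explicit Toeplitz determinant. For a quartic trap and a ramp of duration $T$ whose first non-vanishing derivative at the end points is the $k$th, the buffer scales as $N_p^{(3-k)/3}/T^k$ for expansion and $N_p^{(2-k)/3}/T^k$ for transport. Smooth ramps therefore need no buffer. They transfer the entire Fermi sea, with a fidelity tending to one, in a time $N_p^{-1/3+\eta}$ for arbitrarily small $\eta>0$. We prove that the exponent $1/3$ is optimal for bounded controls, and that splitting a large Fermi sea needs no buffer either.
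\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Carrying a many-particle ground state from one trap to another is easy if time is unlimited. Shortcuts to adiabaticity aim to do it quickly~\cite{sta}. Exact shortcuts exist for harmonic traps and, with an auxiliary potential, for scale-invariant driving~\cite{deffner}. For Fermi and Tonks--Girardeau gases in anharmonic traps, approximate ramps have been designed variationally and tested numerically~\cite{xu,hasan}. A basic obstacle is the orthogonality catastrophe (OC)~\cite{anderson}, which restricts adiabatic following in large systems~\cite{lychkovskiy}.

Dowdall, Benseny, Busch and Ruschhaupt proposed to use the exclusion principle instead~\cite{dowdall}. They place $N_b$ buffer fermions on top of $N_p$ protected ones and require only that the lowest $N_p$ levels be filled at the end. A related idea underlies Fock-state preparation by trap reduction~\cite{delcampo,pons}. They proved that the fidelity increases with $N_b$, and showed numerically that modest buffers suffice for expansion, transport and splitting. Their analysis gives no law for the required buffer. It also leaves a contrast unexplained: in expansion the fidelity falls with $N_p$ although the Fermi gap widens, whereas in transport the required buffer depends only weakly on $N_p$.

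Here we derive the buffer law for large $N_p$, including its prefactor. The law shows that the need for a buffer comes entirely from the way the ramp starts and stops. With a sufficiently smooth ramp no particle has to be discarded, and the process time can shrink as the gas grows. We also determine the best possible exponent of that time.

Several ingredients are known. Smooth switching improves the conservation of classical adiabatic invariants~\cite{lenard,kruskal} and the adiabatic following of a fixed quantum system~\cite{garrido}. Growing gaps suppress transitions between high levels under a fixed smooth drive, which has been used to bound the growth of energy~\cite{nenciu,bambusi}. Classical invariants have been used to design semiclassical shortcuts for a single excited state~\cite{patra}, and the relation between the adiabatic and semiclassical limits is discussed in Ref.~\cite{kuksin}. The Toeplitz structure of observables near the Fermi level was used for equilibrium fluctuations by Deleporte and Lambert~\cite{deleporte}. The determinant we arrive at is the distribution of the largest part under a Schur measure~\cite{bo,betea}. Our contribution is the control of the many-body fidelity when the particle number and the driving speed grow together. This requires resolving single levels, while the Fermi contour is displaced by a diverging number of levels during the process.

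We set up the problem and state the general results in Sec.~\ref{sec:fidelity}, apply them to the three tasks of Ref.~\cite{dowdall} in Sec.~\ref{sec:tasks}, and conclude in Sec.~\ref{sec:conclusion}. The longer proofs are in the Appendices.

\section{System and fidelity}
\label{sec:fidelity}

\subsection{Fermion state}

We take $N=N_p+N_b$ non-interacting, spin-polarized fermions in one dimension, initially in their ground state. In units where $\hbar$, the mass and the initial trap frequency equal one, the anharmonic trap of Ref.~\cite{dowdall} is
\begin{equation}
V(x,t)=\tfrac12\omega(s)^2\left[(x-x_0(s))^2+\lambda(x-x_0(s))^4\right],\qquad s=t/T,\quad\lambda>0.
\label{eq:V}
\end{equation}
To treat large particle numbers we set
\begin{equation}
h=1/N_p,\qquad \mu=N_p^{-1/3},\qquad \epsilon=\mu/T,\qquad X=\mu x .
\label{eq:scaling}
\end{equation}
The single-particle Schr\"odinger equation becomes
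\begin{equation}
i\epsilon h\,\partial_s\psi=\hat H(s)\psi,\qquad \hat H(s)=-\tfrac12h^2\partial_X^2+U(X,s),
\label{eq:tdse}
\end{equation}
with $U=\frac12\omega^2[\mu^2(X-\mu x_0)^2+\lambda(X-\mu x_0)^4]$. Up to a constant, $\epsilon$ is the oscillation period at the Fermi energy divided by $T$.

The general results concern Eq.~(\ref{eq:tdse}) with $h=1/N_p\to0$ and are not restricted to quartic traps. They use three assumptions.
\begin{itemize}
\item[(A1)] $U$ is a convex polynomial in $X$ of fixed even degree with positive leading coefficient. Its coefficients are smooth in $s\in[0,1]$ and in a parameter $\mu\in[0,1]$. We write $\partial_sU=\alpha u$, where $u$ is also smooth and either $\alpha=1$ (as in expansion) or $\alpha=\mu$ (as in transport).
\item[(A2)] For a fixed $k\ge1$, the derivatives $\partial_s^jU$ with $1\le j<k$ vanish at $s=0$ and $s=1$.
\item[(A3)] $h^{2/5}\le\epsilon\le h^{\eta}$ for a fixed $\eta>0$.
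\end{itemize}
For the trap (\ref{eq:V}), assumption (A3) reads
\begin{equation}
N_p^{-1/3+\eta}\le T\le N_p^{1/15},
\label{eq:window}
\end{equation}
which for $\eta<1/3$ includes every fixed $T$. Below, $C$ and $c$ denote positive constants that do not depend on $N_p$, $N_b$, $\epsilon$ or $\mu$.

\subsection{Process fidelity}

Let $e_n$ and $\phi_n$ ($n\ge1$) be the initial and final eigenstates and $\cU$ the single-particle propagator. The fidelity $\Fid$ of Ref.~\cite{dowdall} is the probability that $\phi_1,\dots,\phi_{N_p}$ are all occupied at time $T$. It is shown there to be the sum of the squared moduli of all $N_p\times N_p$ minors of the matrix $\braket{\cU e_n}{\phi_i}$, $n\le N$, $i\le N_p$. For $N_b=0$ it is the full many-body ground-state fidelity.

It is useful to evolve the target backwards. Put $f_n=\cU^\dagger\phi_n$ and let $\Pi_N$ project onto $e_1,\dots,e_N$. The Cauchy--Binet formula gives
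\begin{equation}
\Fid=\det\left[\braket{f_i}{\Pi_Nf_j}\right]_{i,j=1}^{N_p},
\label{eq:det}
\end{equation}
a form familiar from counting statistics~\cite{pons}. The eigenvalues of this matrix lie in $[0,1]$. Hence $\Fid$ is at most the smallest of them, and
\begin{equation}
1-\Fid\le\nu:=\sum_{i=1}^{N_p}\|(1-\Pi_N)f_i\|^2 .
\label{eq:nu}
\end{equation}
In particular, the limit of $\Fid$ for $N_b\to\infty$, left undetermined in Ref.~\cite{dowdall}, is one whenever the $e_n$ are complete. The real question is how large $N_b$ must be.

\subsection{Adiabaticity and buffer size}

The answer involves the classical Hamiltonian $H=P^2/2+U(X,s)$ at frozen $s$. Let $J$ be its action (the enclosed area divided by $2\pi$), $\Omega(J,s)$ its frequency, and $\theta$ the angle measured from the right turning point. The Fermi contour of the protected particles is $J=1$. We write $\langle a\rangle$ for the $\theta$ average of a function $a$ and $a_j=\langle ae^{-ij\theta}\rangle$ for its Fourier coefficients. By $\partial_\theta^{-1}a$ we mean the zero-mean primitive of $a-\langle a\rangle$.

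Each end of the ramp contributes a function
\begin{equation}
\rho_s(J,\theta)=(-1)^k\,\Omega^{-k-1}\,\partial_\theta^{-k}\!\left(\alpha^{-1}\partial_s^kU\right),\qquad s=0,1,
\label{eq:rho}
\end{equation}
and we abbreviate $\rho_s(\theta)=\rho_s(1,\theta)$. With
\begin{equation}
\delta=\alpha\epsilon^k,\qquad D=\delta N_p,\qquad
\Theta=\frac1\epsilon\int_0^1\Omega(1,s)\,ds,\qquad
\Gamma=\int_0^1\partial_J\Omega(1,s)\,ds,
\end{equation}
we define the \emph{edge displacement}
\begin{equation}
\Delta(\theta)=D\left[\rho_1(\theta)-\rho_0\!\left(\theta-\Theta-\tfrac{\delta}{\epsilon}\Gamma\rho_1(\theta)\right)\right],
\qquad \Delta_{\max}=\max_\theta\Delta(\theta).
\label{eq:Delta}
\end{equation}
Appendix~\ref{app:classical} shows that a classical particle which ends on the Fermi contour at angle $\theta$ started $\Delta(\theta)+o(D)$ levels above it.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (A1)--(A3) and let $N_p\to\infty$.}

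\noindent\emph{(i) For all $0\le N_b\le N_p/3$,}
\begin{equation}
1-\Fid\le C\,\frac{(D+h/\epsilon)^2}{N_b+1}.
\label{eq:bound}
\end{equation}
\emph{In particular, $\Fid\to1$ without any buffer if $D\to0$.}

\noindent\emph{(ii) If $D$ stays bounded, then for every fixed $N_b$}
\begin{equation}
\Fid=\exp\Big(-\sum_{j\ge1}\frac{|\Delta_j|^2}{j}\Big)\,
\det\left[\sigma_{l-m}\right]_{l,m=1}^{N_b}+o(1),
\qquad
\sigma(\theta)=\exp\Big(-\sum_{j\ne0}\frac{\Delta_j}{|j|}e^{ij\theta}\Big),
\label{eq:toeplitz}
\end{equation}
\emph{where the determinant is one for $N_b=0$.}

\noindent\emph{(iii) If $D\to\infty$, then for every fixed $\kappa>0$}
\begin{equation}
\Fid\to
\begin{cases}
1&\text{if } N_b\ge\Delta_{\max}+\kappa D,\\
0&\text{if } N_b\le\Delta_{\max}-\kappa D.
\end{cases}
\label{eq:threshold}
\end{equation}

The proof is given in Appendices~\ref{app:classical}--\ref{app:fidelity}. In case (iii), the smallest buffer that reaches a prescribed fidelity in $(0,1)$ is
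\begin{equation}
N_{b,\min}=\Delta_{\max}+o(D),
\label{eq:law}
\end{equation}
whichever fidelity is prescribed.

Call a ramp \emph{flat} if all its derivatives vanish at both ends. An example is the normalized integral of $e^{-1/[s(1-s)]}$. For a flat ramp we may choose $k\ge2/\eta$, so that $D\le h$. For expansion and for transport of the trap (\ref{eq:V}), Eq.~(\ref{eq:bound}) then gives
\begin{equation}
1-\Fid\le C\,T^2N_p^{-4/3}\qquad\text{with } N_b=0,
\label{eq:flat}
\end{equation}
throughout the range (\ref{eq:window}). The whole Fermi sea is thus transferred in a time $N_p^{-1/3+\eta}$, by a ramp whose shape depends on neither $N_p$ nor $\lambda$. By the Bose--Fermi mapping~\cite{girardeau}, the same holds for a Tonks--Girardeau gas.

This evolution is far from adiabatic. Stop the ramp at a point where its velocity is non-zero. The truncated process has $k=1$, $\rho_0=0$, $\rho_1\ne0$ and $D\to\infty$, so by (iii) the overlap with the instantaneous ground state tends to zero. The OC occurs during the process and is undone by the end of it.

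The exponent $1/3$ cannot be improved. Allow any piecewise smooth ramp, even one tailored to $N_p$, that takes $\omega$ from $1$ to a fixed $\omega_f<1$ with $0<\omega(s)\le C$, or takes $x_0$ from $0$ to a fixed $L>0$ with $|x_0(s)|\le C$. We show in Appendix~\ref{app:fidelity} that there is a $\kappa>0$ such that
\begin{equation}
\Fid\le C\,T^2N_p^{2/3}+o(1)\qquad\text{whenever } N_b\le\kappa\alpha N_p .
\label{eq:limit}
\end{equation}
For $T\ll N_p^{-1/3}$, expansion therefore needs a buffer of order at least $N_p$, and transport one of order at least $N_p^{2/3}$.

\subsection{Temperature effects}

Let the gas start in the canonical ensemble of the trap (\ref{eq:V}) at temperature $\tau$. Denote the unscaled levels by $\mathcal E_n$, and let $\mathcal E_F$ lie midway between $\mathcal E_N$ and $\mathcal E_{N+1}$. The ground state has weight $1/Z$. Dropping the constraint that particles and holes be equal in number gives
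\begin{equation}
1\le Z\le\prod_{n\ge1}\left(1+e^{-|\mathcal E_n-\mathcal E_F|/k_B\tau}\right).
\end{equation}
The Bohr--Sommerfeld rule [Eq.~(\ref{eq:BS}) with $h=1/n$] gives $\mathcal E_{n+1}-\mathcal E_n\ge cn^{1/3}$, and hence $|\mathcal E_n-\mathcal E_F|\ge cN^{1/3}|n-N-\frac12|$. For $k_B\tau\le N^{1/3}$ it follows that
\begin{equation}
|\Fid(\tau)-\Fid(0)|\le1-1/Z\le Ce^{-cN^{1/3}/k_B\tau}.
\end{equation}
All limiting fidelities found for this trap are therefore unchanged as long as $k_B\tau=o(N^{1/3})$.

\section{Control tasks}
\label{sec:tasks}

We now evaluate the edge displacement for the trap (\ref{eq:V}). At $\mu=0$ the orbit with $J=1$ is
\begin{equation}
X=X_t\,\xi(\theta),\qquad \xi(\theta)=\mathrm{cn}\left(2K\theta/\pi\,\big|\,\tfrac12\right),
\end{equation}
where $K\approx1.854$ is the complete elliptic integral with parameter $\frac12$. The equation of motion and the relation $\Omega=4H/3J$ give
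\begin{equation}
X_t=\Big(\frac{3\pi}{2K}\Big)^{1/3}(2\lambda\omega^2)^{-1/6},\qquad
\Omega=\frac{\pi\sqrt{2\lambda}\,\omega X_t}{2K}\approx1.457\,(\lambda\omega^2)^{1/3}.
\end{equation}
The harmonic term changes $\rho_s$ by $O(\mu^2)$ and $\Theta$ by $O(\mu T)$. Both corrections vanish in the range (\ref{eq:window}), so we may use
\begin{equation}
\Theta=\Omega|_{\omega=1}\,N_p^{1/3}\,T\int_0^1\omega(s)^{2/3}\,ds .
\end{equation}
The expressions for $\Delta$ below hold up to $o(D)$. Table~\ref{tab} collects the resulting buffer sizes.

\begin{table}[h]
\caption{\label{tab}Order of the buffer needed for a fixed target fidelity, at fixed $T$ and large $N_p$. It can be smaller if the two terms in Eq.~(\ref{eq:Delta}) cancel.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $k=1$ (linear) & $k=2$ (sinusoidal) & $k=3$ & $k\ge4$\\
\hline
Expansion & $N_p^{2/3}$ & $N_p^{1/3}$ & bounded & none\\
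Transport & $N_p^{1/3}$ & bounded & none & none\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Trap expansion}

Let $x_0=0$ and let $\omega$ go from $1$ to $\omega_f\in(0,1)$. Then $\alpha=1$ and
\begin{equation}
D=N_p^{(3-k)/3}/T^k .
\end{equation}
At the end points, $\partial_s^kU=2(\omega^{(k)}/\omega)U$. The virial identity $\Omega^2\partial_\theta^2X^2=4H-12U$ turns Eq.~(\ref{eq:rho}) into
\begin{equation}
\rho_s=(-1)^{k+1}\frac{\omega^{(k)}(s)}{6\,\omega(s)}\,\Omega^{1-k}X_t^2\,\partial_\theta^{2-k}\left(\xi^2-\langle\xi^2\rangle\right),
\qquad \langle\xi^2\rangle=\frac{\pi}{2K^2}.
\end{equation}

For the linear ramp, $k=1$ and both $\rho_s$ are odd in $\theta$. Hence $\Delta_{\max}/D$ differs from $\max|\rho_1|$ by at most $\max|\rho_0|$, and
\begin{equation}
N_{b,\min}=\gamma_1\,\frac{1-\omega_f}{\lambda^{1/3}}\left(\omega_f^{-5/3}+\vartheta\right)\frac{N_p^{2/3}}{T},
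\qquad|\vartheta|\le1+o(1),\quad\gamma_1\approx0.255 .
\end{equation}
The value of $\vartheta$ follows from Eq.~(\ref{eq:Delta}).

For the sinusoidal ramp $\omega=1+(\omega_f-1)\sin^2(\pi s/2)$, we have $k=2$ and
\begin{equation}
\Delta(\theta)=\gamma_2\,\frac{1-\omega_f}{\lambda^{2/3}}\,\frac{N_p^{1/3}}{T^2}
\left[\omega_f^{-7/3}\big(\langle\xi^2\rangle-\xi(\theta)^2\big)+\langle\xi^2\rangle-\xi(\theta-\Theta)^2\right],
\qquad\gamma_2\approx0.835 .
\end{equation}
The two contributions have zero mean and different amplitudes, so $\Delta_{\max}\ge cD$ for every $\Theta$. At fixed $T$ the buffer must grow as $N_p^{1/3}$, and any fixed buffer gives $\Fid\to0$. The widening gap loses because the displacement is proportional to $N_p$, while each order of smoothness gains only one inverse power of the gap, $N_p^{-1/3}$.

The balance changes with smoother ramps. For $k=3$ and fixed $T$, a buffer independent of $N_p$ suffices. For $k=4$, for example
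\begin{equation}
\omega(s)=1+(\omega_f-1)(35s^4-84s^5+70s^6-20s^7),
\end{equation}
Eq.~(\ref{eq:bound}) gives $1-\Fid=O(N_p^{-2/3})$ with no buffer, for every fixed $T>0$.

\subsection{Transport}

Let $\omega=1$ and let $x_0$ go from $0$ to $L>0$. Now $\alpha=\mu$, so one order of smoothness less is needed:
\begin{equation}
D=N_p^{(2-k)/3}/T^k .
\end{equation}
At the end points, $\alpha^{-1}\partial_s^kU=-x_0^{(k)}\partial_XU=x_0^{(k)}\Omega^2\partial_\theta^2X$. Therefore
\begin{equation}
\rho_s=(-1)^kx_0^{(k)}(s)\,\Omega^{1-k}X_t\,\partial_\theta^{2-k}\xi .
\end{equation}
The linear ramp gives
\begin{equation}
N_{b,\min}=\frac{LX_tN_p^{1/3}}{T}\left\{\max_\theta\left[\xi'(\theta-\Theta)-\xi'(\theta)\right]+o(1)\right\}.
\end{equation}
The sinusoidal ramp $x_0=L\sin^2(\pi s/2)$ gives
\begin{equation}
\Delta(\theta)=-\frac{\pi KL}{\sqrt{2\lambda}\,T^2}\left[\xi(\theta)+\xi(\theta-\Theta)\right],
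\end{equation}
which depends on $N_p$ only through the phase $\Theta$. The exponents for sinusoidal expansion and transport are thus $1/3$ and $0$. This matches the two trends reported in Ref.~\cite{dowdall}, although the few-particle examples there need not lie in the asymptotic regime.

At fixed $T$, sinusoidal transport falls under part (ii) of the theorem, and Eq.~(\ref{eq:toeplitz}) gives the fidelity for every buffer size. The Fourier coefficients of $\xi$ are $\pi/[\sqrt2K\cosh(j\pi/2)]$ for odd $j$ and zero for even $j$. Without a buffer we find
\begin{equation}
\Fid=\exp\Bigg[-\frac{\pi^4L^2}{\lambda T^4}\sum_{j=1,3,5,\dots}\frac{\cos^2(j\Theta/2)}{j\cosh^2(j\pi/2)}\Bigg]+o(1).
\end{equation}
All harmonics cancel together when $\Theta$ is an odd multiple of $\pi$. The special transport times known for harmonic traps~\cite{couvert} therefore survive strong anharmonicity, with the period at the Fermi energy replacing the trap period.

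No tuning of $T$ is needed for $k=3$. With $x_0=L(10s^3-15s^4+6s^5)$, Eq.~(\ref{eq:bound}) gives $1-\Fid=O(N_p^{-2/3})$ with no buffer, for every fixed $T>0$.

\subsection{Splitting}

The third task of Ref.~\cite{dowdall} has the Hamiltonian $H_0+v(t)G$. Here $H_0$ is the harmonic oscillator, $G=e^{-x^2}$, and the barrier height goes from $v(0)=0$ to $v(T)=v_f>0$. The potential is not convex, but a direct argument shows that for every ramp and every $N_p$
\begin{equation}
1-\Fid\le\frac{2}{\sqrt{N_p}}\left(2v_f+\int_0^T\left(|\dot v|+v^2\right)dt\right)^2\qquad\text{with }N_b=0.
\label{eq:split}
\end{equation}
For a fixed barrier, a large Fermi sea needs no buffer even in the sudden limit.

To prove this, write $N=N_p$ and $\Pi=\Pi_N$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Mehler's formula gives $\sum_nz^{n-1}G_{nn}=[2(1-z)]^{-1/2}$. Since $0\le G\le1$, we get $\|Ge_n\|^2\le G_{nn}\le(2n)^{-1/2}$. Using $i(N+1-i)\ge N$,
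\begin{equation}
S_N:=\sum_{i=1}^N\frac{\|Ge_i\|^2}{(N+1-i)^2}\le\frac{\zeta(3/2)}{\sqrt{2N}}<\frac2{\sqrt N}.
\end{equation}
Define $Y_{mn}=-G_{mn}/|m-n|$ if exactly one of $m,n$ exceeds $N$, and $Y_{mn}=0$ otherwise. Then $\|Y\|_2^2\le2S_N$ and $[H_0,Y]+[G,\Pi]=0$, so that
\begin{equation}
\frac{d}{dt}\,\cU(t)^\dagger(\Pi+vY)\,\cU(t)=\cU(t)^\dagger\left(\dot vY+iv^2[G,Y]\right)\cU(t).
\label{eq:splitinv}
\end{equation}
Here $\|[G,Y]\|_2\le\|Y\|_2$, because $\|G-\frac12\|\le\frac12$.

Let $\Pi^f$ project onto the lowest $N$ final levels. These levels satisfy $\mathcal E_n^f\ge n-\frac12$ and $(\mathcal E^f_n-i+\frac12)\braket{\phi_n}{e_i}=v_f\braket{\phi_n}{Ge_i}$. Summing over $i\le N<n$ gives $\|\Pi^f-\Pi\|_2^2\le2v_f^2S_N$. Finally, $2\nu=\|\cU^\dagger\Pi^f\cU-\Pi\|_2^2$. Integrating Eq.~(\ref{eq:splitinv}) and using the triangle inequality and Eq.~(\ref{eq:nu}) yields Eq.~(\ref{eq:split}).

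\section{Conclusion}
\label{sec:conclusion}

We have determined the buffer that Pauli-blocking control requires in a large one-dimensional Fermi gas. The initial Fermi sea has to cover the classical preimage of the target Fermi contour. This condition is asymptotically necessary and sufficient when the displacement is large, and it is replaced by the Toeplitz formula (\ref{eq:toeplitz}) when the displacement is of the order of one level.

For the quartic trap, the linear and sinusoidal ramps of Ref.~\cite{dowdall} generally need a buffer, and in expansion this buffer grows without bound. Flat ramps need none. They reach unit many-body fidelity in a vanishing time whose exponent is optimal for bounded controls.

The theorem is asymptotic in $N_p$ and assumes an ideal gas. We have not evaluated the constants in its error terms. They depend on the trap and the ramp, and for a strong expansion such as $\omega_f=0.01$ the asymptotic regime may require very large $N_p$. Finite-size constants, finite interactions and higher dimensions remain open.

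\appendix

\section{Classical motion of the Fermi contour}
\label{app:classical}

Write $z=(X,P)$ and $\cL=\{\cdot,H\}=\Omega\partial_\theta$. Along a trajectory, $d/ds=\partial_s+\cL/\epsilon$, with $\partial_s$ taken at fixed $z$. By (A1), the functions $J$, $\theta$ and $\Omega$ are smooth in $(z,s,\mu)$ where $J>0$. All estimates below are uniform on compact ranges of $J>0$. Differentiating the enclosed area gives
\begin{equation}
\partial_sJ=\alpha\,(u-\langle u\rangle)/\Omega .
\end{equation}

\emph{The invariant.} Following the standard construction~\cite{lenard,kruskal}, set
\begin{equation}
I=J+\alpha\sum_{j=1}^{k+1}\epsilon^jI_j,\qquad I_j=\tilde I_j+\bar I_j(J,s),\qquad\langle\tilde I_j\rangle=0,
\end{equation}
where
\begin{equation}
\cL\tilde I_1=-\frac{u-\langle u\rangle}{\Omega},\qquad
\bar I_j(J,s)=\int_s^1\langle\partial_s\tilde I_j\rangle(J,s')\,ds',\qquad
\cL\tilde I_{j+1}=-\partial_sI_j .
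\end{equation}
The last equation is solvable because $\langle\partial_sJ\rangle=0$ and the choice of $\bar I_j$ give $\langle\partial_sI_j\rangle=0$. The sum telescopes to
\begin{equation}
dI/ds=\delta\epsilon\,\partial_sI_{k+1}.
\label{eq:dI}
\end{equation}
In particular, $J$ changes by $O(\epsilon)$ along a trajectory.

\emph{End points.} Near $s_0\in\{0,1\}$ and for $j\le k$,
\begin{equation}
\tilde I_j=\frac{(s-s_0)^{k-j}}{(k-j)!}\Big[(-1)^j\Omega^{-j-1}\partial_\theta^{-j}\partial_s^{k-1}u\Big]_{s=s_0}+O\big((s-s_0)^{k-j+1}\big).
\end{equation}
For $j=1$ this follows from (A2). For the induction step, the oscillating part of $\partial_sI_j$ is that of $\partial_s\tilde I_j$ plus $\partial_J\bar I_j\,\partial_sJ$. The latter term is $O((s-s_0)^{k-1})$ and belongs to the remainder. Hence, at the end points, $\tilde I_j=0$ for $j<k$ and $\tilde I_k=\rho_{s_0}$.

By construction $\bar I_j(J,1)=0$. We claim that $\bar I_j(J,0)=0$ for $j\le k$ as well. Fix $\mu>0$ and treat $\epsilon$ as a free parameter. Take a smooth $F$ that vanishes at infinity, with $F'$ compactly supported in $J>0$. Liouville's theorem, Eq.~(\ref{eq:dI}) and $\langle\rho_1\rangle=0$ give
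\begin{equation}
\int F(I(z,0))\,dz=\int F(I(z,1))\,dz+O(\epsilon^{k+1})=2\pi\int F(J)\,dJ+O(\epsilon^{k+1}).
\end{equation}
Suppose $j\le k$ is the first index with $\bar I_j(\cdot,0)\ne0$. The coefficient of $\epsilon^j$ on the left is $2\pi\alpha\int F'\,\bar I_j(J,0)\,dJ$, which is non-zero for a suitable $F$. This contradiction proves the claim.

A trajectory from $(J_i,\theta_i)$ at $s=0$ to $(J_f,\theta_f)$ at $s=1$ therefore satisfies
\begin{equation}
J_i-J_f=\delta\left[\rho_1(J_f,\theta_f)-\rho_0(J_i,\theta_i)\right]+O(\delta\epsilon).
\label{eq:dJ}
\end{equation}

\emph{The angle.} We have
\begin{equation}
\frac{d\theta}{ds}=\frac{\Omega(J,s)}\epsilon+\partial_s\theta
=\frac{\Omega(I,s)}{\epsilon}+\left(\partial_s\theta-\alpha I_1\partial_J\Omega\right)+O(\epsilon).
\label{eq:dtheta}
\end{equation}
The functions $\partial_s\theta$ and $\tilde I_1$ are odd in $P$. Thus $\bar I_1=0$ and the bracket has zero mean. It can be written as $\cL F=\epsilon(dF/ds-\partial_sF)$ with $F$ smooth, so its integral is $O(\epsilon)$. Consequently
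\begin{equation}
\theta_f-\theta_i=\frac1\epsilon\int_0^1\Omega(I_f,s)\,ds+O(\epsilon),\qquad I_f=J_f+\delta\rho_1(J_f,\theta_f)+O(\delta\epsilon).
\label{eq:angle}
\end{equation}
For $J_f=1$ this equals $\Theta+(\delta/\epsilon)\Gamma\rho_1(\theta_f)+O(\epsilon)$, and Eq.~(\ref{eq:dJ}) becomes
\begin{equation}
J_i=1+h\Delta(\theta_f)+O(\delta\epsilon).
\label{eq:contour}
\end{equation}

\emph{Derivatives of the flow.} In the coordinates $(I/\epsilon,\theta)$, Eqs.~(\ref{eq:dI}) and (\ref{eq:dtheta}) define a vector field whose derivatives of every positive order are bounded uniformly in $\epsilon$. By Gronwall's inequality, the same holds for the flow between any two times. The change to the coordinates $(J/\epsilon,\theta)$ and its inverse also have bounded derivatives. Hence any smooth function composed with the flow is a function $a$ obeying
\begin{equation}
|(\epsilon\partial_J)^l\partial_\theta^ma|\le C_{lm}\qquad\text{for all }l,m .
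\label{eq:class}
\end{equation}
We denote by $\cB$ the class of functions that obey these bounds and are supported in a fixed compact range of $J>0$.

It also follows that $|\partial J_i/\partial J_f|\le C$ at fixed $\theta_f$. Put $J_*=1+h\Delta_{\max}$. For each $\kappa>0$, Eq.~(\ref{eq:contour}) then gives a $c>0$ such that, for small $\epsilon$:
\begin{itemize}
\item[(G1)] every trajectory with $J_i\ge J_*+\kappa\delta/2$ has $J_f\ge1+c\delta$;
\item[(G2)] some trajectory with $J_f=1-c\delta$ has $J_i\ge J_*-\kappa\delta/2$.
\end{itemize}
For (G1), note that the preimage of the curve $J_f=1+c\delta$ lies in the disc $J_i<J_*+\kappa\delta/2$. So does the region which that preimage encloses.

\section{Reduction to a matrix problem}
\label{app:matrix}

Let $\Op$ be Weyl quantization with Planck constant $h$, and let $\cJ_s(E)$ be the action at energy $E$. We use three standard results, which hold uniformly on the compact family (A1).
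\begin{itemize}
\item[(S1)] $\|\Op(a)\|\le C\sum_{|\beta|\le\beta_0}h^{|\beta|/2}\sup|\partial^\beta a|$ for a fixed $\beta_0$. If all derivatives of $a$ and $b$ are bounded uniformly in $h$, then $\Op(a)\Op(b)=\Op(ab)+O(h)$ in norm (Ref.~\cite{zworski}, Chap.~4).
\item[(S2)] For smooth compactly supported $F$, one has $F(\hat H)=\Op(F(H))+O(h^2)$ in norm (Ref.~\cite{dimassi}, Chap.~8).
\item[(S3)] For $hn$ in a compact subset of $(0,\infty)$, the $n$th eigenvalue of $\hat H(s)$ obeys the Bohr--Sommerfeld rule (Ref.~\cite{cdv}; see Ref.~\cite{deleporte}, Sec.~2.2, for the labelling)
\begin{equation}
\cJ_s(E_n(s))=h(n-\tfrac12)+O(h^2).
\label{eq:BS}
\end{equation}
\end{itemize}
Since $H$ is a polynomial, its Moyal products are finite sums. In particular,
\begin{equation}
\frac ih[\hat H,\Op(a)]=\Op\Big(\cL a+\sum_{j\ge1}m_jh^{2j}\,\partial_X^{2j+1}U\,\partial_P^{2j+1}a\Big)
\label{eq:moyal}
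\end{equation}
with numerical constants $m_j$. By (A3) and (S1), operators with symbols in $\cB$ are uniformly bounded, and the operation (\ref{eq:moyal}) maps this class to itself.

\emph{Level-counting operators.} Fix a smooth non-decreasing function $g$ that equals $J$ on $[\frac12,2]$ and is constant for $J\le\frac14$ and for $J\ge3$. Define
\begin{equation}
\hat A=h^{-1}g\big(\cJ_0(\hat H(0))\big),\qquad
\hat B=h^{-1}\,\cU^\dagger g\big(\cJ_1(\hat H(1))\big)\,\cU .
\end{equation}
Then $\hat Ae_n=A_ne_n$ and $\hat Bf_n=B_nf_n$. Both sequences of eigenvalues are non-decreasing, and both equal $n-\frac12+O(h)$ for $hn\in[\frac35,\frac32]$.

Let $J_f(z,s)$ be the final action of the trajectory through $z$ at time $s$, and put $q=g(J_f)$. This function satisfies $\epsilon\partial_sq+\cL q=0$ exactly. Integrating Eq.~(\ref{eq:dI}) and using Eq.~(\ref{eq:class}) shows that $q=g(I)+\delta a$ with $a\in\cB$. The derivatives of $g(I)$ are uniformly bounded. Equation~(\ref{eq:moyal}) and (S1) therefore give
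\begin{equation}
\Big\|\frac d{ds}\,\cU(s)^\dagger\Op(q)\,\cU(s)\Big\|\le C\,\frac{h^2}{\epsilon}\left(1+\delta\epsilon^{-3}\right).
\end{equation}
From now on, $q$, $J$, $\theta$, $\cJ$ and $\hat H$ refer to $s=0$. There $I-J$ is $\delta$ times a smooth function, so $q=g(J)-\delta w$ with $w\in\cB$. Integrating over $s$ and applying (S2) at both ends, after subtracting a constant from $g$, we obtain
\begin{equation}
\hat B=\hat A-D\hat W+\hat R,\qquad\hat W=\Op(w),\qquad
\|\hat R\|\le C\left(\frac h\epsilon+\frac{Dh^2}{\epsilon^4}\right).
\label{eq:BA}
\end{equation}
Since $D\le\epsilon/h$, assumption (A3) gives $Dh^4/\epsilon^8\le h^{1/5}$. Hence
\begin{equation}
\|\hat B-\hat A\|\le C(D+h/\epsilon),\qquad\|\hat R\|^2=o(1+D).
\label{eq:R}
\end{equation}

\emph{Matrix elements.} Write $J_n=\cJ(E_n)$. We show that the phases of the $e_n$ can be chosen so that
\begin{equation}
\Big\|\hat We_n-\sum_{j>-n}w_j(J_n)\,e_{n+j}\Big\|\to0\qquad\text{uniformly for }|J_n-1|\le\tfrac14 .
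\label{eq:elements}
\end{equation}
This is known for fixed symbols~\cite{deleporte}, but we need it for the class $\cB$.

Suppose that $a\in\cB$ vanishes on the orbit $J=J_n$. Then $a=\epsilon^{-1}(H-E_n)b$ with $b\in\cB$, and the Moyal product gives $\Op((H-E_n)b)=\Op(b)(\hat H-E_n)+O(h/\epsilon)$. Therefore
\begin{equation}
\|\Op(a)e_n\|\le Ch/\epsilon^2\to0 .
\label{eq:freeze}
\end{equation}
For a symbol with uniformly bounded derivatives, the same argument gives the bound $Ch$.

Let $\zeta(J)$ be a cutoff in $J>0$ that equals one on $[\frac12,2]$, and put $S=\Op(\zeta e^{i\theta})$. By (S1) and Eqs.~(\ref{eq:moyal}) and (\ref{eq:freeze}),
\begin{equation}
S^\dagger Se_n=e_n+O(h),\qquad\big(\hat H-E_n-h\Omega(J_n)\big)Se_n=O(h^2).
\end{equation}
By (S3), $E_{n+1}=E_n+h\Omega(J_n)+O(h^2)$, and all other eigenvalues are at least $ch$ away. We can thus choose the phases successively so that $Se_n=e_{n+1}+O(h)$, and then $S^\dagger e_{n+1}=e_n+O(h)$. Iterating gives $\Op(\zeta e^{ij\theta})e_n=e_{n+j}+O(h)$ for each fixed $j$.

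Equation~(\ref{eq:freeze}) allows us to replace $w(J,\theta)$ by $\zeta(J)w(J_n,\theta)$ when acting on $e_n$. The coefficients $w_j(J_n)$ decay faster than any power of $j$, uniformly in $h$, while $\|\Op(\zeta e^{ij\theta})\|$ grows at most polynomially in $j$. Summing the Fourier series proves Eq.~(\ref{eq:elements}).

\emph{Blocks of levels.} For a function $a(\theta)$, let $\mathsf T[a]$ be the Toeplitz matrix $(a_{m-n})$ in the basis $e_n$. For real $a$ it satisfies $\mathsf T[a]\ge\min a$. Fix $M\ge8$, take $|J-1|\le\frac18$, and let $\Pi_\Lambda$ project onto the levels in $\Lambda=\{n:|J_n-J|\le\delta/M\}$. We claim that
\begin{equation}
\big\|\big(\hat A-D\hat W-h^{-1}\mathsf T[q(J,\cdot)]\big)\Pi_\Lambda\big\|\le\big(C/M+o(1)\big)D,
\label{eq:block}
\end{equation}
with $C$ independent of $M$.

Applying Eq.~(\ref{eq:moyal}) twice gives $\sum_m(E_m-E_n)^4|W_{mn}|^2\le Ch^4$. For $n\in\Lambda$, the rows with $hm\notin[\frac23,\frac32]$ therefore contribute $O(h^{3/2})$ in Hilbert--Schmidt norm. The other rows obey $|W_{mn}|\le C(1+|m-n|)^{-2}$. By the Schur test and Eq.~(\ref{eq:elements}), replacing $W_{mn}$ by $w_{m-n}(J_n)$ changes $\hat W\Pi_\Lambda$ by $o(1)$ in norm. Since $\delta\le\epsilon$, Eq.~(\ref{eq:class}) gives $|w_j(J_n)-w_j(J)|\le CM^{-1}(1+|j|)^{-2}$. Finally, $|A_n-J/h|\le D/M$ on $\Lambda$, and $q=J-\delta w$. These estimates add up to Eq.~(\ref{eq:block}).

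\emph{Smooth cutoffs.} Let $\chi$ be a smooth function of energy that varies on the scale $\delta$ and whose derivative is supported in an interval of length $O(\delta)$. The Fourier transform of $\chi'$ has $L^1$ norm $O(1/\delta)$. Since $\|[\hat W,e^{it\hat H}]\|\le|t|\,\|[\hat W,\hat H]\|\le Ch|t|$, we get $\|[\hat W,\chi(\hat H)]\|\le C/D$. Thus
\begin{equation}
\|[\hat B,\chi(\hat H)]\|\le C(1+\|\hat R\|).
\label{eq:comm}
\end{equation}

\section{Calculation of the fidelity}
\label{app:fidelity}

\subsection{The bound (i)}

For $i\le N_p\le N\le4N_p/3$, $n>N$ and large $N_p$, we have $A_n-B_i\ge(N+1-i)/5$. As in the Davis--Kahan argument~\cite{davis}, we use
$(A_n-B_i)\braket{e_n}{f_i}=\braket{e_n}{(\hat A-\hat B)f_i}$ and sum over $n>N$. This gives
\begin{equation}
\|(1-\Pi_N)f_i\|\le\frac{5\,\|\hat A-\hat B\|}{N+1-i}.
\label{eq:column}
\end{equation}
Squaring, summing over $i$, and using Eqs.~(\ref{eq:nu}) and (\ref{eq:R}) proves Eq.~(\ref{eq:bound}).

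\subsection{The Toeplitz formula (ii)}

If $D$ is bounded, then $\delta/\epsilon=Dh/\epsilon\to0$. Equations~(\ref{eq:dJ}) and (\ref{eq:angle}) give $Dw(1,\theta)=\Delta(\theta+\Theta)+o(1)$. The right-hand side of Eq.~(\ref{eq:toeplitz}) is unchanged by a shift of $\theta$. By the Arzel\`a--Ascoli theorem, it suffices to treat sequences along which $\Delta(\cdot+\Theta)$ converges in $C^\infty$ to a limit $\Delta^\infty$. This limit has zero mean, and we put $\Phi=\partial_\theta^{-1}\Delta^\infty$.

Identify $e_{N_p+l}$ with the function $e^{il\theta}$ on the circle. By Eqs.~(\ref{eq:BA})--(\ref{eq:elements}), on every trigonometric polynomial,
\begin{equation}
\hat B-N_p+\tfrac12\ \longrightarrow\ -i\partial_\theta-\Delta^\infty(\theta).
\end{equation}
The limit has eigenfunctions $e^{im\theta+i\Phi}$ with eigenvalues $m\in\mathbb Z$. Their Fourier truncations are approximate eigenvectors of $\hat B$ with arbitrarily small error. Near $N_p$, the spectrum of $\hat B$ is simple, with $B_{N_p+m}=N_p+m-\frac12+o(1)$. Hence $f_{N_p+m}\to e^{im\theta+i\Phi}$ in norm, up to a phase, for every fixed $m$.

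By Eq.~(\ref{eq:det}), $\Fid=\det(1-\mathsf H^\dagger\mathsf H)$, where $\mathsf H$ has the columns $(1-\Pi_N)f_{N_p-m}$, $0\le m<N_p$. Each column converges, and Eq.~(\ref{eq:column}) provides a square-summable bound on their norms. Up to column phases, $\mathsf H$ therefore converges in Hilbert--Schmidt norm to the Hankel matrix $[(e^{i\Phi})_{N_b+1+l+m}]_{l,m\ge0}$, and the determinant converges with it.

We now use the Geronimo--Case--Borodin--Okounkov identity~\cite{gc,bo}. Let $y(\theta)$ be real and smooth with zero mean, let $b=\exp(-\sum_j\mathrm{sgn}(j)\,y_je^{ij\theta})$, and let $\mathsf H_n=[b_{n+1+l+m}]_{l,m\ge0}$. The identity states that
\begin{equation}
\det\left[(e^y)_{l-m}\right]_{l,m=1}^n=\exp\Big(\sum_{j\ge1}j|y_j|^2\Big)\det(1-\mathsf H_n^\dagger\mathsf H_n).
\end{equation}
The choice $y_j=-\Delta^\infty_j/|j|$ gives $b=e^{i\Phi}$. Setting $n=N_b$ proves Eq.~(\ref{eq:toeplitz}).

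\subsection{The threshold (iii)}

\emph{Sufficiency.} Let $N_b\ge\Delta_{\max}+\kappa D$. We first show that
\begin{equation}
\braket{\psi}{\hat B\psi}\ge(N_p+cD/2)\|\psi\|^2
\label{eq:positive}
\end{equation}
for all $\psi$ in the span of the levels with $J_n\ge J_*+\kappa\delta/2$. Here $c$ is the constant in (G1).

On that energy range choose a smooth partition $\sum_l\chi_l^2=1$, with a number of terms bounded independently of $h$. The last term is supported where $\cJ\ge1+M_0\delta$. Each of the others is supported within $\delta/M$ of an action $J^{(l)}\ge J_*+\kappa\delta/2$ with $J^{(l)}=1+O(\delta)$. By Eqs.~(\ref{eq:R}) and (\ref{eq:comm}),
\begin{equation}
\braket\psi{\hat B\psi}=\sum_l\braket{\chi_l\psi}{\hat B\chi_l\psi}+o(D)\|\psi\|^2 .
\end{equation}
On the range of the last cutoff, $\hat B\ge N_p+(M_0-C)D$. On the range of each of the others, Eq.~(\ref{eq:block}) and (G1) give $\hat B\ge N_p+(c-C/M-o(1))D$. Taking $M_0$ and $M$ large proves Eq.~(\ref{eq:positive}).

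Now let $\chi=\chi(\hat H)$ be a smooth step that is zero for $\cJ\le J_*+\kappa\delta/2$ and one for $\cJ\ge J_*+\kappa\delta$. It equals one on all levels $n>N$, so $\|(1-\Pi_N)f_i\|\le\|\chi f_i\|$. Take the scalar product of $(\hat B-B_i)\chi f_i=[\hat B,\chi]f_i$ with $\chi f_i$. Equations~(\ref{eq:comm}) and (\ref{eq:positive}) give
\begin{equation}
\|\chi f_i\|\le\frac{C(1+\|\hat R\|)}{cD/2+N_p-B_i}.
\end{equation}
Since $N_p-B_i\ge(N_p-i)/5$, summing the squares yields $\nu\le C(1+\|\hat R\|)^2/D$. This tends to zero by Eq.~(\ref{eq:R}), so $\Fid\to1$.

\emph{Necessity.} We prove a slightly more general statement. Suppose that $D\to\infty$ and that, for a fixed $c>0$, there is a point $(J,\theta)$ with
\begin{equation}
1+hN_b+c\delta\le J\le\tfrac98,\qquad q(J,\theta)\le1-c\delta .
\label{eq:point}
\end{equation}
Then
\begin{equation}
\Fid\le C\|\hat R\|^2/D^2+o(1).
\label{eq:small}
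\end{equation}

To see this, take the block $\Lambda$ around $J$ and the unit vector $\psi=|\Lambda|^{-1/2}\sum_{n\in\Lambda}e^{-in\theta}e_n$. For large $M$ we have $\Pi_N\psi=0$. Since $|\Lambda|\to\infty$, we also have $\mathsf T[w(J,\cdot)]\psi=w(J,\theta)\psi+o(1)$. Let $Q$ project onto $f_1,\dots,f_{N_p}$ and put $r=\|(1-Q)\psi\|$. On the range of $1-Q$ we have $\hat B\ge N_p$. Equation~(\ref{eq:block}) therefore gives
\begin{equation}
cD\,r\le\big\|\big(\hat B-q(J,\theta)/h\big)\psi\big\|\le\big(C/M+o(1)\big)D+\|\hat R\| .
\end{equation}
Moreover $\|\Pi_NQ\psi\|\le r$ and $\|Q\psi\|^2=1-r^2$. For $r<1$, the smallest eigenvalue of the matrix in Eq.~(\ref{eq:det}) is thus at most $r^2/(1-r^2)$. Together with $\Fid\le1$ this gives $\Fid\le2r^2$. Since $M$ is arbitrary, Eq.~(\ref{eq:small}) follows.

If $N_b\le\Delta_{\max}-\kappa D$, then (G2) supplies a point satisfying Eq.~(\ref{eq:point}). Since $\|\hat R\|=o(D)$, we conclude that $\Fid\to0$. This completes the proof of the theorem.

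\subsection{The speed limit}

It remains to prove Eq.~(\ref{eq:limit}), for which (A2) and (A3) are not assumed. We now take $q=g(J(z,1))$, $\delta=\alpha$ and $D=\alpha N_p$, which tends to infinity. For bounded controls, the coefficients of $H(s)-H(1)$ are $O(\alpha)$. Since $\{q,H(1)\}=0$, Eq.~(\ref{eq:moyal}) gives $\|[\hat H(s),\Op(q)]\|\le C\alpha h$. Hence $\|\cU^\dagger\Op(q)\,\cU-\Op(q)\|\le C\alpha/\epsilon$.

By (S2), we again have $\hat B=\hat A-D\hat W+\hat R$, now with $\|\hat R\|\le C(D/\epsilon+h)$. The symbol $w=[g(J(z,0))-q]/\alpha$ has uniformly bounded derivatives and is supported in a compact range of $J>0$. The proofs of Eqs.~(\ref{eq:block}) and (\ref{eq:small}) therefore apply, with $\epsilon$ replaced by one in the definition of $\cB$.

Consider the point on the positive $X$ axis with $J(z,0)=1+2\kappa\alpha$, for a small fixed $\kappa>0$. In expansion, $J(z,1)=\omega_fJ(z,0)+o(1)$, because the action is proportional to $\omega X^3$ there at $\mu=0$. In transport, the final trap centre is closer to this point by $\mu L$, so $J(z,1)\le J(z,0)-c\mu$ with $c$ independent of $\kappa$. In both cases $q\le1-\kappa\alpha$ if $\kappa$ is small enough. For $N_b\le\kappa\alpha N_p$ this point satisfies Eq.~(\ref{eq:point}). Equation~(\ref{eq:small}) then gives $\Fid\le C/\epsilon^2+o(1)$, which is Eq.~(\ref{eq:limit}).

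\end{document}
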